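\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\TA}{\operatorname{TA}}
\newcommand{\cmcone}{\mbox{\rm CMC}-$1$}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[CMC-1 surfaces with prescribed ends]{The asymptotic Plateau problem\\
for mean curvature $1$ surfaces in $H^3$\\ with irregular ends}
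\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An irregular end of a complete constant mean curvature $1$ (\cmcone) surface of finite total curvature in the hyperbolic $3$-space $H^3$ splits into finitely many sectors, each of which converges to a point at infinity. These points form an ideal polygon. (A regular end gives a single point.) We solve the inverse problem. For every genus, and every finite collection of ideal polygons with at least three distinct vertices in all, there are infinitely many complete, properly immersed \cmcone{} surfaces of that genus and of finite total curvature whose ends have exactly these polygons. No symmetry or genericity is assumed, and no auxiliary ends are added. The surfaces can be taken irreducible whenever their fundamental group is not abelian. An example shows that two vertices do not suffice.
\end{abstract}

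\maketitle

\section*{Introduction}

A complete \cmcone{} (constant mean curvature one) surface of finite total curvature in the hyperbolic $3$-space $H^3$ is conformally a compact Riemann surface with finitely many points removed, and its Hopf differential $Q$ is meromorphic \cite{Br}. Its ends are of two kinds.
\begin{enumerate}
\item At a \emph{regular} end, $Q$ has at most a double pole and the hyperbolic Gauss map $G$ extends meromorphically. The value of $G$ there is a point of the ideal boundary $\partial H^3$.
\item At an \emph{irregular} end, $Q$ has a pole of order $N+2>2$ and $G$ has an essential singularity. The end then splits into $N$ sectors, and in each of them the surface converges to a point of $\partial H^3$ (Proposition~\ref{prop:end}). Consecutive points are distinct, so they are the vertices of an \emph{ideal polygon}.
\end{enumerate}
Regarding a point as a polygon with one vertex, we attach in this way an ideal polygon to every end. The asymptotic Plateau problem asks which collections of polygons occur, and for which genera.

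Regular ends have been well understood since the work of Umehara and Yamada \cite{UY1}. Much less is known about irregular ones. The first example is Bryant's Enneper cousin \cite{Br}, and further examples were obtained by deforming minimal surfaces \cite{UY2}. Irregular ends are never embedded \cite{CHR,Y}, and Daniel \cite{D} studied them by means of Nevanlinna theory. Rossman, Umehara and Yamada \cite{RUY} found the first irreducible surfaces of finite total curvature with irregular ends, as well as a torus with four irregular ends. They reflect a spherical triangle, and the symmetry reduces the period problem to one real equation. There are also existence theorems without symmetry. Pirola \cite{P} prescribes the monodromy of the secondary Gauss map, allowing additional punctures. Alarc\'on, Castro-Infantes and Hidalgo \cite{ACH,AH} prescribe an arbitrary open Riemann surface, without control of the total curvature. None of these results prescribes the polygon of an irregular end.

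The purpose of this paper is to prove the following.

\begin{theorem*}
Let $\gamma\ge 0$, and let $P_1,\dots,P_n$ be ideal polygons in $\partial H^3$ which together have at least three distinct vertices. Then there are infinitely many non-congruent, complete, properly immersed \cmcone{} surfaces of finite total curvature and genus $\gamma$, with exactly $n$ ends, whose ends have the polygons $P_1,\dots,P_n$. Unless $\gamma=0$ and $n\le 2$, they can be taken irreducible.
\end{theorem*}

When $\gamma=0$ and $n\le2$ every surface is reducible, since the fundamental group is abelian. In positive genus we can also prescribe the total curvature (Corollary~\ref{cor:main}). As a consequence we determine, apart from three small cases, which poles of order at least two the Hopf differential can have at the ends (Corollary~\ref{cor:type}). The conformal structure is one of the unknowns and is not prescribed. The problem for polygons with at most two vertices in all is not always solvable, and we do not classify its solutions.

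As in \cite{RUY}, we start from a spherical metric with conical singularities and a $2$-differential $Q$. There $Q$ is multiplied by a small parameter. Here it is multiplied by a large one. The limits of $G$ then determine finitely many cross ratios, which are close to exponentials of the periods of $\sqrt Q$ and almost independent of the spherical metric. This separates the two halves of the period problem. The spherical metric, and with it the unitary monodromy, is supplied by a partial differential equation whose degree was computed by Chen and Lin \cite{CL}. The periods are then adjusted so that the cross ratios take prescribed values. This single adjustment closes the surface and places all the vertices.

Several ingredients come from the theory of the equation $y''=Py$. Its inverse problem for asymptotic values goes back to Nevanlinna \cite{N} and Sibuya \cite{Si}, and was treated on general surfaces by Gupta and Mj \cite{GM}. The cross ratios are the coordinates of Fock and Goncharov \cite{FG}. Their asymptotics are due to Gaiotto, Moore and Neitzke \cite{GMN} (see also \cite{Al}), and a suitable triangulation is provided by Allegretti and Bridgeland \cite{AB}. These results do not by themselves give \cmcone{} surfaces. Our equation must have apparent singularities exactly at the zeros of $Q$, and must differ by $Q$ from a second equation with unitary monodromy. We prove the versions that we need.

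Section~\ref{sec:prelim} contains preliminaries. In Section~\ref{sec:polygon} we define the polygon of an end and state the main result (Theorem~\ref{thm:main}), which is proved in Section~\ref{sec:proof}. In Section~\ref{sec:appl} we deduce the theorem above and two further consequences. Section~\ref{sec:two} gives a polygon with two distinct vertices that bounds no simply connected surface. The appendix contains the degree argument for spherical metrics.

\section{Preliminaries}\label{sec:prelim}

\subsection*{CMC-1 surfaces in $H^3$}
We use the model $H^3=\{aa^*\,;\,a\in\SL(2,\C)\}$, in which $\trace X=2\cosh\dist(X,\id)$ and $\partial H^3=\C\cup\{\infty\}$. A sequence $X_k$ converges to the ideal point $[v]=v_1/v_2$ if $\trace X_k\to\infty$ and $X_k/\trace X_k\to vv^*/|v|^2$. We write $A\asymp B$ if $A/B$ is bounded above and below by positive constants. A \emph{spherical metric} is a conformal metric of curvature $1$ with conical singularities.

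Let $Q\not\equiv0$ be a holomorphic $2$-differential on a Riemann surface $M$. Let $d\sigma^2$ be a spherical metric on $M$ which has angle $2\pi(m+1)$ at each zero of $Q$ of order $m$, and no other singularities. On the universal covering $\widetilde M$ we have $d\sigma^2=4|dg|^2/(1+|g|^2)^2$ for a meromorphic function $g$. The equation
\begin{equation}\label{eq:F}
 F^{-1}dF=\begin{pmatrix} g&-g^2\\ 1&-g\end{pmatrix}\frac{Q}{dg}
\end{equation}
has holomorphic coefficients, and hence a solution $F\colon\widetilde M\to\SL(2,\C)$. By \cite{Br,UY1}, the map $f=FF^*$ is a conformal \cmcone{} immersion of $\widetilde M$ with Hopf differential $Q$. Its metric and Gaussian curvature are
\begin{equation}\label{eq:metric}
 ds^2=\frac{4|Q|^2}{d\sigma^2},\qquad -K=\frac{d\sigma^2}{ds^2}.
\end{equation}
Every \cmcone{} immersion of $M$ that is not totally umbilic arises in this way. We call $g$ the \emph{secondary Gauss map} and $G=dF_{11}/dF_{21}$ the \emph{hyperbolic Gauss map}. Replacing $F$ by $aF$ moves $f$ by an isometry and $G$ by the corresponding M\"obius transformation. The surface is \emph{reducible} if the monodromy of $g$ consists of rotations about one axis, and \emph{irreducible} otherwise.

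\subsection*{The associated differential equation}
Let $z$ be a local coordinate away from the zeros of $Q=q\,dz^2$, and let $S(g)=(g''/g')'-\frac12(g''/g')^2$ be the Schwarzian derivative. Set
\[
 \nu=(g')^{-1/2}\binom g1,\qquad \eta=F\nu,\qquad
 h=|\nu|^2,\qquad \kappa=\frac{\partial}{\partial z}\log h .
\]
Then $d\sigma^2=4h^{-2}|dz|^2$. Under a change of coordinate $z\mapsto w$, the vector $\eta$ is multiplied by $(dw/dz)^{1/2}$. The next lemma is a form of Small's formula \cite{Sm}.

\begin{lemma}\label{lem:eta}
The components of $\eta$ form a basis of solutions of
\begin{equation}\label{eq:ode}
 y''=\Bigl(q-\frac12S(g)\Bigr)y .
\end{equation}
We have $G=\eta_1/\eta_2$, $S(g)-S(G)=2q$, and
\begin{equation}\label{eq:f}
 f=h^{-1}\eta\eta^*+h\,(\eta'-\kappa\eta)(\eta'-\kappa\eta)^* .
\end{equation}
If $G$ is single-valued on $M$, then so is $f$.
\end{lemma}

\begin{proof}
We have $\det(\nu,\nu')=-1$ and $\nu''=-\frac12S(g)\nu$. Equation \eqref{eq:F} says that $F'\xi=q\det(\xi,\nu)\,\eta$ for all $\xi\in\C^2$. Hence $G=\eta_1/\eta_2$, $\eta'=F\nu'$ and $\eta''=q\eta+F\nu''$. This gives \eqref{eq:ode} and the formula for $S(G)$. The vectors $h^{-1/2}\nu$ and $h^{1/2}(\nu'-\kappa\nu)$ form an orthonormal basis of $\C^2$, which gives \eqref{eq:f}. Finally, $\det(\eta,\eta')=-1$ implies $\eta=\pm(G')^{-1/2}\,{}^t(G,1)$. So \eqref{eq:f} involves only $G$ and $d\sigma^2$.
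\end{proof}

In particular, each deck transformation changes $G$ by a M\"obius transformation. Near a simple zero of $Q$ the map $F$ is single-valued and $g'$ has odd order. Therefore
\begin{equation}\label{eq:sign}
 \text{every solution of \eqref{eq:ode} changes sign around a simple zero of $Q$.}
\end{equation}

We shall solve \eqref{eq:ode} for large $Q$ by means of the following lemma.

\begin{lemma}\label{lem:ric}
Let $U\subset\C$ be a simply connected domain with $U+s\subset U$ for all $s\ge0$. Let $V$ be holomorphic on $U$ with $|V|\le C$, and let $t\ge2\sqrt C>0$. Then $y''=(t^2+V)y$ has a solution $y$ with
\[
 y'/y=-t+r,\qquad |r|\le C/t .
\]
If $\tilde y$ is a solution independent of $y$, then $y/\tilde y\to0$ along each ray $w+[0,\infty)$ in $U$. On such a ray, $r$ depends continuously on the restriction of $V$ to the ray, with respect to pointwise convergence under the bound $|V|\le C$.
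\end{lemma}

\begin{proof}
The equation for $r$ is $r'=2tr+V-r^2$. It is satisfied by a fixed point of
\[
 r\longmapsto-\int_0^\infty e^{-2ts}(V-r^2)(w+s)\,ds .
\]
This map preserves the set of holomorphic functions with $|r|\le C/t$, and contracts it by the factor $C/t^2\le1/4$. The last assertion follows by applying dominated convergence to the iterates.

The derivative of $\tilde y/y$ is a nonzero multiple of $\varphi=y^{-2}$. We have $\varphi=\varphi'/(2t)+(r/t)\varphi$ and $|r/t|\le1/4$. Along a ray, $\log|\varphi|$ grows at rate at least $3t/2$, so $\int_0^s|\varphi|\le2|\varphi(s)|/(3t)$. It follows that
\[
 \Bigl|\int_0^s\varphi\Bigr|\ge\frac{|\varphi(s)|}{3t}-\frac{|\varphi(0)|}{2t}\longrightarrow\infty . \qedhere
\]
\end{proof}

\subsection*{Surfaces of finite total curvature}
Let $f\colon M\to H^3$ be complete and not totally umbilic, with $\TA(f)=\int_M(-K)\,dA<\infty$. Then $M=\overline M\setminus\{p_1,\dots,p_n\}$ with $\overline M$ compact, $Q$ is meromorphic on $\overline M$, and $d\sigma^2$ has a conical singularity of some angle $2\pi\mu_j>0$ at $p_j$ \cite{Br}. The end $p_j$ is \emph{regular}, that is, $G$ is meromorphic at $p_j$, if and only if $\ord_{p_j}Q\ge-2$ \cite{Br,UY1}.

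At a point of angle $2\pi\mu$ we may take $g=z^\mu\phi(z)$ with $\phi$ holomorphic and $\phi(0)\ne0$. Hence
\begin{equation}\label{eq:cone}
 h\asymp|z|^{1-\mu},\qquad \kappa=\frac{1-\mu+o(1)}{2z},\qquad
 S(g)=\frac{1-\mu^2}{2z^2}+O(|z|^{-1}).
\end{equation}
By \eqref{eq:metric}, the metric $ds^2$ is complete at such a point if $Q$ has a pole of order at least two there. If $\overline M$ has genus $\gamma$ and $d_j=-\ord_{p_j}Q$, the Gauss--Bonnet formula for $d\sigma^2$ gives
\begin{equation}\label{eq:TA}
 \TA(f)=2\pi\Bigl(2\gamma-2+\sum_{j=1}^n(d_j+\mu_j-1)\Bigr).
\end{equation}

\section{The ideal polygon of an end}\label{sec:polygon}

\subsection*{Asymptotic behavior}
\begin{definition}
An \emph{ideal polygon} with $N\ge1$ vertices is a cyclically ordered sequence $(a_k)_{k\in\Z/N\Z}$ in $\partial H^3$ such that $a_k\ne a_{k+1}$ for all $k$ when $N\ge2$. Vertices that are not consecutive may coincide.
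\end{definition}

\begin{proposition}\label{prop:end}
Let $p$ be an end of a complete \cmcone{} immersion $f$ of finite total curvature.
\begin{enumerate}
\item If $\ord_pQ=-2$, then $f$ converges at $p$ to the ideal point $G(p)$.
\item Suppose that $\ord_pQ=-N-2<-2$, and choose a coordinate $z$ at $p$ with $q=z^{-N-2}(1+O(z))$. Then $N\ge2$, and the end is proper. There is an ideal polygon $(a_k)_{k\in\Z/N\Z}$ such that both $f$ and $G$ converge to $a_k$ as $z\to0$ in any closed subsector of
\[
 |\arg z-2\pi k/N|<\pi/N .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After an isometry, $G=z^m$ with $m\ge1$ in a suitable coordinate. Since $S(g)-S(G)$ has a double pole, $\mu\ne m$. Now $\eta=\pm m^{-1/2}\,{}^t(z^{(1+m)/2},z^{(1-m)/2})$. By \eqref{eq:f} and \eqref{eq:cone}, the diagonal entries of $f$ satisfy $f_{22}\asymp|z|^{-m-\mu}$ and $f_{11}=O(|z|^{m-\mu})$. So $f$ converges to $0=G(p)$.

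(2) Put $P=q-\frac12S(g)=z^{-N-2}(1+O(z))$. For $k\in\Z$, let $w_k$ be a primitive of $\sqrt P$ on the universal covering of the punctured disk, with $w_k\sim\frac2N(e^{-2\pi ik/N}z)^{-N/2}$. By the classical theory of irregular singular points (\cite[\S7.4]{H}, \cite{Si}), equation \eqref{eq:ode} has a solution $y_k$ with
\[
 y_k=P^{-1/4}e^{-w_k}(1+o(1)),\qquad y_k'=-w_k'\,y_k\,(1+o(1))
\]
as $z\to0$, uniformly for $|\arg z-2\pi k/N|\le2\pi/N$.

Consider the sector $2\pi k/N\le\arg z\le2\pi(k+1)/N$. There $w_k+w_{k+1}$ is constant, and $y_k$, $y_{k+1}$ are independent. Thus
\begin{equation}\label{eq:AB}
 \eta=A_ky_{k+1}+B_ky_k
\end{equation}
for a basis $A_k,B_k$ of $\C^2$. Since $\kappa=o(|P|^{1/2})$, we have
\[
 \eta'-\kappa\eta=A_ky_{k+1}'(1+o(1))+B_ky_k'(1+o(1)).
\]
Write $2\pi\mu$ for the angle at $p$. The two terms of \eqref{eq:f} have traces comparable to $|z|^{\mu+N/2}\cosh(2\Re w_k)$ and $|z|^{-\mu-N/2}\cosh(2\Re w_k)$ respectively. So the second term dominates, $\trace f\to\infty$, and the end is proper.

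Where $\Re w_k\to+\infty$, both $f$ and $G$ converge to $[A_k]$. Where $\Re w_k\to-\infty$, they converge to $[B_k]$. Set $a_k=[A_k]$. Comparing adjacent sectors along their common ray gives $[B_k]=a_{k+1}$, so $a_k\ne a_{k+1}$. As $G$ is single-valued, $a_{k+N}=a_k$. In particular $N\ne1$.
\end{proof}

\begin{definition}
The \emph{polygon} of an irregular end is the polygon in Proposition~\ref{prop:end}\,(2). The polygon of a regular end $p$ is the single point $G(p)$.
\end{definition}

\subsection*{The main theorem}
Fix $\gamma\ge0$ and ideal polygons $P_1,\dots,P_n$, where $P_j$ has $N_j$ vertices. Set
\[
 d_j=\begin{cases}N_j+2&(N_j\ge2),\\ 2&(N_j=1),\end{cases}
 \qquad b=4\gamma-4+\sum_{j=1}^nd_j .
\]
Thus $b$ is the number of zeros of a $2$-differential with poles of orders $d_j$. For real numbers $\mu_1,\dots,\mu_n\ge1$, set
\begin{align*}
 \Lambda&=\gamma-1+\frac12\sum_{j=1}^n(d_j+\mu_j-1),\\
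 \Phi(x)&=(1+x)^b(1-x)^{2-2\gamma-n}\prod_{j=1}^n(1-x^{\mu_j}).
\end{align*}
Expand $\Phi$ in real powers of $x$, and let $D$ be the sum of the coefficients of the terms whose exponent is less than $\Lambda$.

\begin{definition}
We call $(\mu_1,\dots,\mu_n)$ \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(A1)] $\Lambda-\sum_{j\in I}\mu_j\notin\Z$ for every subset $I$ of $\{1,\dots,n\}$, and $D\ne0$.
\item[(A2)] $\gamma=0$, $\mu_1=b+1$, and $\mu_j=1$ for $j\ge2$.
\end{enumerate}
\end{definition}

Admissible angles always exist, as we show in the next section.

\begin{theorem}\label{thm:main}
Suppose that $P_1,\dots,P_n$ together have at least three distinct vertices, and let $(\mu_1,\dots,\mu_n)$ be admissible. Then for every $\varepsilon>0$ there exist a compact Riemann surface $\overline M$ of genus $\gamma$ and a complete, proper, conformal \cmcone{} immersion
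\[
 f\colon\overline M\setminus\{p_1,\dots,p_n\}\longrightarrow H^3
\]
with the following properties{\rm:}
\begin{enumerate}
\item[\rm(i)] The end $p_j$ has the polygon $P_j$, and $\ord_{p_j}Q=-d_j$.
\item[\rm(ii)] The metric $(-K)\,ds^2$ has angle $2\pi\mu_j$ at $p_j$, and $\TA(f)=4\pi\Lambda$.
\item[\rm(iii)] $0<\sup|K|<\varepsilon$.
\end{enumerate}
\end{theorem}

\section{CMC-1 surfaces of prescribed genus and ends}\label{sec:appl}

The following corollary contains the theorem of the introduction.

\begin{corollary}\label{cor:main}
Let $\gamma\ge0$, and suppose that $P_1,\dots,P_n$ together have at least three distinct vertices. Then there are infinitely many non-congruent, complete, proper \cmcone{} immersions of genus $\gamma$ and finite total curvature with exactly $n$ ends, whose polygons are $P_1,\dots,P_n$. They can be taken irreducible unless $\gamma=0$ and $n\le2$. If $\gamma\ge1$, their total curvature $\TA$ can be any given number which exceeds $2\pi(2\gamma-2+\sum d_j)$ and is not in $2\pi\Z$.
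\end{corollary}

\begin{proof}
By (iii), any admissible choice of angles yields infinitely many non-congruent surfaces. If $\gamma=0$ and $n\le2$, we use (A2).

Let $\gamma\ge1$. Take any non-integer $\mu_1>1$, and $\mu_j=1$ for $j\ge2$. Then $2\Lambda-\mu_1\in\Z$, so neither $\Lambda$ nor $\Lambda-\mu_1$ is an integer. We have
\[
 \Phi=(1-x^{\mu_1})\,(1+x)^b(1-x)^{1-2\gamma}.
\]
So $D$ is the sum of the coefficients of $(1+x)^b(1-x)^{1-2\gamma}$ with exponents in $(\Lambda-\mu_1,\Lambda)$. All coefficients of this power series are positive. The interval contains a non-negative integer, because $\Lambda>0$ and $\mu_1>1$. Hence (A1) holds. The monodromy of $g$ is trivial around $p_2,\dots,p_n$, so its monodromy around $p_1$ is a product of commutators. It is nontrivial because $\mu_1\notin\Z$. Thus the surface is irreducible. Its total curvature is $2\pi(2\gamma-2+\sum d_j+\mu_1-1)$.

Let $\gamma=0$ and $n\ge3$. Take $\mu_1=b+\frac92$, $\mu_2=\mu_3=\frac32$, and $\mu_j=1$ for $j\ge4$. Then $\Lambda=b+\frac{13}4$, which is less than $\mu_1$ and not in $\frac12\Z$. We have
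\[
 \Phi=(1-x^{\mu_1})(1-x^{3/2})^2\,\frac{(1+x)^b}{1-x}.
\]
Let $c(m)$ be the sum of the coefficients of $(1+x)^b/(1-x)$ up to the exponent $m$. These coefficients equal $2^b$ from the exponent $b$ on. Hence
\[
 D=c(b+3)-2c(b+1)+c(b)=2^b,
\]
and (A1) holds. The monodromies of $g$ around $p_1,p_2,p_3$ are three half-turns whose product is the identity, so they have no common axis.
\end{proof}

In positive genus the range of total curvatures is close to optimal. Indeed, \eqref{eq:TA} shows that $\TA>2\pi(2\gamma-2+\sum d_j-n)$ for every surface with these pole orders.

\begin{corollary}\label{cor:type}
Let $\gamma\ge0$ and $d_1,\dots,d_n\ge2$ be integers, where $(d_1,\dots,d_n)$ is not $(2)$, $(4)$ or $(2,2)$. There is a complete \cmcone{} surface of finite total curvature and genus $\gamma$ with $n$ ends and $\ord_{p_j}Q=-d_j$ if and only if no $d_j$ equals $3$.
\end{corollary}

\begin{proof}
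Necessity is part of Proposition~\ref{prop:end}. Conversely, if no $d_j$ equals $3$, the corresponding numbers $N_j$ have sum at least three. Apply Theorem~\ref{thm:main}, with the angles found above, to polygons whose vertices are all distinct.
\end{proof}

We can also prescribe the Nevanlinna deficiencies of the hyperbolic Gauss map.

\begin{corollary}
Let $a_1,\dots,a_r\in\partial H^3$ be distinct, with $r\ge3$, and let $\delta_1,\dots,\delta_r\in(0,1]$ be rational numbers with sum $2$. There is a complete conformal \cmcone{} immersion of $\C$, of finite total curvature, whose hyperbolic Gauss map has deficiency $\delta_i$ at $a_i$ for each $i$.
\end{corollary}

\begin{proof}
Choose an even $N=2L$ such that all $L\delta_i$ are integers. Form a list $c_1,\dots,c_N$ consisting of one block of $L\delta_i$ copies of $a_i$ for each $i$, with a longest block first. No block is longer than $L$, and only the first can have length $L$. So $(c_1,c_{L+1},c_2,c_{L+2},\dots,c_L,c_{2L})$ is an ideal polygon. Apply Corollary~\ref{cor:main} with $\gamma=0$ and $n=1$. The map $G$ has rational Schwarzian derivative. For such a function, a value that is the limit in $m$ of the $N$ sectors has deficiency $2m/N$ \cite{N,E}.
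\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsubsection*{Step 1: a triangulation}
Let $\mathbb S$ be a compact oriented surface of genus $\gamma$ with one open disk removed for each $j$ with $N_j\ge2$. Mark $N_j$ points on the boundary of that disk, and \emph{label} them by the vertices of $P_j$, counterclockwise around the disk. For each $j$ with $N_j=1$, mark an interior point of $\mathbb S$ and label it by $P_j$.

There are at least three marked points, so $\mathbb S$ has a triangulation whose vertices are exactly the marked points. Here loops, multiple edges and triangles glued to themselves are allowed. Call an edge \emph{bad} if its two ends have the same label. Boundary edges are not bad. Choose a triangulation $T$ with the least number of bad edges. We claim that $T$ has none (cf.~\cite[Theorem~9.1]{AB}).

Suppose that some triangle has three equal labels. Since $\mathbb S$ is connected, some such triangle is adjacent to a triangle whose labels are not all equal. Replacing their common edge by the other diagonal of the quadrilateral they form removes a bad edge, contrary to the choice of $T$.

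Hence a bad edge separates two distinct triangles, with labels $(a,a,c)$ and $(a,a,c')$, where $c,c'\ne a$. Again by minimality, $c=c'$. Suppose that such an edge exists. Every triangle whose labels lie in $\{a,c\}$ has exactly one bad edge, and so is half of a quadrilateral labelled $a,c,a,c$. A third label occurs somewhere. So one of these quadrilaterals is adjacent to a triangle with a label $c''\notin\{a,c\}$. Together they form a pentagon with exactly one vertex labelled $c''$. Replacing its two diagonals by the two that issue from this vertex removes a bad edge. This contradiction proves the claim.

Thus each triangle of $T$ has three distinct labels.

\subsubsection*{Step 2: the $2$-differentials}
Let $E$ be the set of interior edges of $T$. Put
\[
 B=\{Z\in\C^E\,;\ |Z_e-i|\le\delta\ \text{for all $e$}\},\qquad 0<\delta\le1/10,
\]
and let $Z^0=(i,\dots,i)$ be its center.

Choose a point $q_\Delta$ in each triangle $\Delta$ and join it to the three vertices of $\Delta$. These arcs cut $\mathbb S$ into one quadrilateral for each interior edge and one triangle for each boundary edge. Given $Z\in B$, replace the quadrilateral of $e$ by the strip $\{0\le\Im w\le\Im Z_e\}$, with the two points $q_\Delta$ placed at $w=0$ and $w=Z_e$. Replace the triangle of a boundary edge by the half-plane $\{\Im w\ge0\}$, with $q_\Delta$ at $w=0$. The arcs become horizontal rays, which we call \emph{separatrices}. Glue the pieces isometrically along them.

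This is the standard strip decomposition of a $2$-differential \cite[\S\S3--4]{BS}. The result is a Riemann surface $M_Z=\overline M_Z\setminus\{p_1,\dots,p_n\}$, where $\overline M_Z$ is compact of genus $\gamma$. The differential $Q_Z=dw^2$ is meromorphic on $\overline M_Z$. It has $b$ simple zeros $q_\Delta$, and a pole of order $d_j$ at $p_j$. The separatrices ending at an interior marked point converge to the corresponding double pole. If $N_j\ge2$, the marked points of the $j$-th boundary component correspond, in cyclic order, to the $N_j$ directions in which horizontal rays approach $p_j$. These are the central directions of the sectors in Proposition~\ref{prop:end}\,(2).

The maps $w\mapsto\Re w+Z_e\Im w$ on the strips, together with the identity on the half-planes, define a quasiconformal map $\overline M_{Z^0}\to\overline M_Z$. Its Beltrami coefficient depends continuously on $Z$. So the surfaces $\overline M_Z$, with their zeros and poles marked, form a continuous family, and the coordinates $w$ and the differentials $Q_Z$ vary continuously \cite{AhB}. We may therefore regard the $\overline M_Z$ as one smooth surface with fixed marked points and a complex structure depending continuously on $Z$ in the $C^\infty$ topology.

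Let $M_Z^\circ$ be the complement in $M_Z$ of the closed $|Q_Z|$-disks of radius $1/4$ about the zeros. Each of these disks consists of three half-disks, centered at the distinguished boundary points of the strips and half-planes.

\subsubsection*{Step 3: the spherical metrics}
After decreasing $\delta$, there are a compact metric space $\mathcal S$ and a continuous map $Z\colon\mathcal S\to B$ with the following properties.
\begin{enumerate}
\item[(S1)] Each $s\in\mathcal S$ determines a spherical metric $d\sigma_s^2$ on $\overline M_{Z(s)}$, with angle $4\pi$ at each $q_\Delta$, angle $2\pi\mu_j$ at $p_j$, and no other singularities. Its density is continuous in $s$, uniformly on the surface and in $C^\infty_{\rm loc}$ away from these points. Near a point of angle $2\pi\theta$, the density divided by $|z|^{2\theta-2}$ is continuous in $(s,z)$.
\item[(S2)] For every continuous $\Psi\colon\mathcal S\to\C^E$ with $|\Psi_e-i|\le\delta/2$ for all $e$, there is $s\in\mathcal S$ with $Z(s)=\Psi(s)$.
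\end{enumerate}
In case (A1) this is Proposition~\ref{prop:A} of the appendix. In case (A2), take $\mathcal S=B$. Identify $\overline M_Z$ with $\C\cup\{\infty\}$, continuously in $Z$, so that $p_1=\infty$, and use the metric whose developing map is the polynomial $\int_0^z\prod_\Delta(\zeta-q_\Delta)\,d\zeta$. Then (S2) is Brouwer's fixed point theorem.

For $s\in\mathcal S$ and $t>0$, apply the construction of Section~\ref{sec:prelim} to the pair
\[
 (d\sigma_s^2,\ t^2Q_Z),\qquad Z=Z(s).
\]
We obtain $f$ and $G$ on the universal covering $\widetilde M_Z$. In the coordinate $w$, equation \eqref{eq:ode} reads
\begin{equation}\label{eq:flat}
 y_{ww}=(t^2+V)\,y,\qquad V=-\tfrac12S_w(g),
\end{equation}
where $S_w$ is the Schwarzian derivative with respect to $w$. If $d\sigma_s^2=e^{2\lambda}|dw|^2$, then $V=\lambda_w^2-\lambda_{ww}$. So $V$ is a well-defined holomorphic function on $M_Z$ away from the zeros of $Q_Z$. It does not depend on $t$, and it depends continuously on $s$.

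In a coordinate $z$ at $p_j$, the chain rule gives
\[
 V=\frac{S_z(w)-S_z(g)}{2\,(dw/dz)^2}.
\]
The numerator has at most a double pole and the denominator at least a double pole. So $V$ is holomorphic at $p_j$. By the maximum principle, the supremum of $|V|$ on $M_Z^\circ$ is attained on the circles of radius $1/4$ about the zeros. Since $\mathcal S$ is compact, there is a constant $C>0$ with
\begin{equation}\label{eq:V}
 |V|\le C\quad\text{on $M_Z^\circ$, for all $s\in\mathcal S$.}
\end{equation}

From now on $t$ is large. We write $X\approx Y$ if $X=Y(1+O(1/t))$, uniformly in $s\in\mathcal S$.

\subsubsection*{Step 4: the limits of $G$ at one triangle}
Lift the triangles, strips and separatrices to $\widetilde M_Z$. Let $q_\Delta$ be the zero of a lifted triangle. Near it, choose $z$ such that $Q_Z=dw^2$ with $w=z^{3/2}$. The three separatrices start in the directions $\arg z=2\pi k/3$ $(k=0,1,2)$.

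On the circle $|w|=1/3$, let $\Gamma_k$ be the arc $|\arg z-2\pi k/3|\le\pi/3$. We use the branches of $z^{3/2}$ and $z^{-1/4}$ given by $-\pi/3\le\arg z\le5\pi/3$, and continue solutions along the same interval. In the coordinate $w_k=(-1)^kw$, the $k$-th separatrix is the positive real axis and $\Gamma_k$ is the right half of the circle $|w_k|=1/3$.

The horizontal rays starting on $\Gamma_k$ in the direction of increasing $\Re w_k$ stay at distance at least $1/3$ from all zeros. So Lemma~\ref{lem:ric} and \eqref{eq:V} apply in a neighborhood of their union. We obtain a solution $y_k$ which decays along all these rays, and $G$ has one and the same limit $a_k$ along all of them. Expressing $y_k$ in the coordinate $z$ and multiplying it by a constant, we have
\begin{equation}\label{eq:yk}
 y_k\approx z^{-1/4}e^{-tw_k},\qquad
 \frac{dy_k}{dz}\approx-t\,\frac{dw_k}{dz}\,y_k\qquad\text{on $\Gamma_k$.}
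\end{equation}

We compute the Wronskians $W(y,\tilde y)=y\tilde y'-y'\tilde y$ at the ends of the arcs. The points $\arg z=\pi/3$ and $\arg z=\pi$ give
\[
 W(y_0,y_1)\approx3t,\qquad W(y_1,y_2)\approx-3t .
\]
At $\arg z=5\pi/3$, \eqref{eq:sign} gives $y_0(z)=-y_0(ze^{-2\pi i})\approx-i\,z^{-1/4}e^{tw}$, with the corresponding estimate for the derivative. Hence
\[
 W(y_0,y_2)\approx3it .
\]
So the $y_k$ are pairwise independent, and $a_0,a_1,a_2$ are distinct. We call them the \emph{values} of the triangle at its three vertices.

After a M\"obius transformation, $G=y_0/y_1$. Then $a_0=0$ and $a_1=\infty$. From the identity
\[
 W(y_1,y_2)\,y_0-W(y_0,y_2)\,y_1+W(y_0,y_1)\,y_2=0
\]
we get $a_2=W(y_0,y_2)/W(y_1,y_2)\approx-i$. Let $x$ be the common point of $\Gamma_0$ and $\Gamma_1$, where $w=i/3$. By \eqref{eq:yk}, $G(x)\approx e^{-2tw(x)}$. Therefore
\begin{equation}\label{eq:triangle}
 G(x)/a_2\approx i\,e^{-2tw(x)} .
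\end{equation}
The left-hand side does not change when $G$ is multiplied by a constant. So \eqref{eq:triangle} holds whenever $G$ is normalized by $a_0=0$ and $a_1=\infty$.

\subsubsection*{Step 5: the cross ratios}
Consider a lift of the strip $\{0\le\Im w\le\Im Z_e\}$ of an interior edge $e$. Let $\Delta$ and $\Delta'$ be the triangles whose zeros are $w=0$ and $w=Z_e$. The part $0.3<\Im w<\Im Z_e-0.3$ lies over $M_Z^\circ$ and contains the points $x=i/3$ and $x'=Z_e-i/3$. Apply Lemma~\ref{lem:ric} to this part in both directions. We obtain solutions $y_\pm$ that decay as $\Re w\to\pm\infty$, with $(y_\pm)_w/y_\pm=\mp t+O(1/t)$.

It follows that $\Delta$ and $\Delta'$ have the same values at their two common vertices. Normalize $G=y_+/y_-$, so that these values are $0$ at the right end of the strip and $\infty$ at the left end. Let $a$ and $a'$ be the remaining values of $\Delta$ and $\Delta'$, and define the cross ratio
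\[
 X_e=-a/a'\in\C\setminus\{0\}.
\]
It is a M\"obius invariant of the four values. Hence it does not depend on the lift of $e$ or on the choice of $F$.

We have three estimates:
\[
 \frac{G(x)}{a}\approx i\,e^{-2tx},\qquad
 \frac{G(x')}{G(x)}\approx e^{-2t(x'-x)},\qquad
 \frac{a'}{G(x')}\approx i\,e^{-2t(Z_e-x')} .
\]
The first is \eqref{eq:triangle} for $\Delta$. The second follows by integrating the logarithmic derivatives of $y_\pm$ from $x$ to $x'$. The third is \eqref{eq:triangle} for $\Delta'$, applied to $1/G$ in the coordinate $Z_e-w$. Their product is $a'/a\approx-e^{-2tZ_e}$. Thus
\begin{equation}\label{eq:X}
 X_e=\exp\bigl(2tZ_e+R_e\bigr),\qquad R_e=R_e(s,t)=O(1/t).
\end{equation}
For fixed $t$, the function $R_e$ is continuous in $s$. Indeed, it is computed from the values of the functions $r$ of Lemma~\ref{lem:ric} at the ends of the arcs and segments above, and from their integrals along these arcs and segments. By that lemma and \eqref{eq:V}, these depend continuously on $s$.

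\subsubsection*{Step 6: solution of the period problem}
Let $X_e^*$ be the cross ratio formed in the same way from the \emph{labels} of the vertices of $\Delta$ and $\Delta'$. By Step~1 it is finite and nonzero. Write $X_e^*=\exp L_e$. Take $t=\pi m$ with $m$ a large integer, and set
\[
 \Psi_e(s)=i+\frac{L_e-R_e(s,t)}{2t}\qquad(e\in E).
\]
For large $m$ we have $|\Psi_e-i|\le\delta/2$. By (S2) there is $s\in\mathcal S$ with $Z(s)=\Psi(s)$. For this $s$ we have $2tZ_e+R_e=2\pi im+L_e$. So \eqref{eq:X} gives
\[
 X_e=X_e^*\qquad\text{for all $e\in E$.}
\]

Choose $F$ so that the values of one lifted triangle equal its labels. The values of a triangle and the cross ratio of an edge determine the values of the adjacent triangle, and the same is true of labels. Since $\widetilde M_Z$ is connected, the values of \emph{every} lifted triangle equal its labels.

A deck transformation changes $G$ by a M\"obius transformation, and maps each triangle to one with the same labels. So this M\"obius transformation fixes three distinct points and is the identity. Thus $G$ is single-valued on $M_Z$, and so is $f$ by Lemma~\ref{lem:eta}.

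The immersion $f\colon M_Z\to H^3$ is complete because $d_j\ge2$ for all $j$. Its total curvature is the area of $d\sigma_s^2$, so (ii) follows from (S1) and \eqref{eq:TA}. By Proposition~\ref{prop:end}, $f$ is proper. Each marked point of $\mathbb S$ is the end of a separatrix, along which $G$ converges to its label. By Step~2, this means that $p_j$ has the polygon $P_j$, which proves (i).

Finally, \eqref{eq:metric} gives
\[
 -K=\frac1{4t^4}\Bigl(\frac{d\sigma_s^2}{|Q_Z|}\Bigr)^2 .
\]
The quotient $d\sigma_s^2/|Q_Z|$ is of order $|z|$ at the zeros and of order $|z|^{2\mu_j-2+d_j}$ at $p_j$. By (S1) it is bounded, uniformly in $s$. So (iii) holds for large $m$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{An example with two vertices}\label{sec:two}

The polygon $(0,\infty)$ is realized by the Enneper cousin. Nevertheless, the hypothesis of three distinct vertices cannot be removed from our results.

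\begin{proposition}
No simply connected complete \cmcone{} surface of finite total curvature has the polygon $(0,\infty,0,\infty)$.
\end{proposition}

\begin{proof}
Suppose that $f\colon\C\to H^3$ is such a surface. Then $q$ is a quadratic polynomial and $g$ is rational. Since $|G'|/(1+|G|^2)=|F\nu|^{-2}$, the critical points of $G$ in $\C$ are those of $g$, namely the zeros of $q$, with the same multiplicities.

In \eqref{eq:AB}, the vectors $A_k$ and $B_k$ lie on the coordinate axes. So $\eta_1\eta_2=G/G'$ is a constant multiple of $y_ky_{k+1}$ in each sector, and $|dG/G|\asymp|Q|^{1/2}$ near the end. Thus $G'/G$ is rational and grows like $|z|$. Let $r_1,\dots,r_l$ be its residues in $\C$, which are nonzero integers. It has $l+1$ zeros, so the number of critical points of $G$ is
\[
 2=l+1+\sum(|r_i|-1)=1+\sum|r_i| .
\]
Hence $l=1$ and $r_1=\pm1$. After an isometry of $H^3$ and an affine change of $z$,
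\[
 G=(z-a)e^{z^2},\qquad G'=Re^{z^2},\qquad R=2z^2-2az+1 .
\]

After a M\"obius transformation, which does not change $S(g)$, we may write $g=A/B$ with coprime polynomials and $\deg A>\deg B$. The polynomial $A'B-AB'$ is a multiple of $R$ and has degree $\deg A+\deg B-1$. So, up to a constant factor, either $g'=R$, or $g'=R/(z-c)^2$ with $R(c)\ne0$. In the second case $R'(c)=0$, since $g'$ has no residue, and therefore $R$ has two distinct roots.

Put $\beta=G''/G'-g''/g'$. In both cases $\beta$ is holomorphic at the roots of $R$, whereas $g''/g'$ has poles there. Since
\[
 -2q=S(G)-S(g)=\beta'-\beta\,\frac{g''}{g'}-\frac{\beta^2}2
\]
is entire, $\beta$ vanishes at the roots of $R$. In the first case $\beta=2z$, so $R(0)=0$. In the second case $\beta=2(z^2-cz+1)/(z-c)$, so $R=2(z^2-cz+1)$ and $R(0)=2$. Both contradict $R(0)=1$.
\end{proof}

\appendix
\section{}\label{app}

Let $\Sigma$ be a compact Riemann surface of genus $\gamma$, with a smooth conformal metric $ds_0^2$ of area one and curvature $K_0$. Fix distinct points $x_i$ and numbers $\theta_i\ge1$, and suppose that
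\[
 \Lambda=1-\gamma+\frac12\sum_i(\theta_i-1)>0 .
\]
Put $\rho=8\pi\Lambda$. Define $H\ge0$, with $\int\log H=0$, by
\[
 \Delta\log H=2K_0+4\pi\sum_i(\theta_i-1)\delta_{x_i}-\rho .
\]
Near $x_i$, the function $H$ is $|z|^{2\theta_i-2}$ times a smooth positive function. If $u$ solves the mean field equation
\begin{equation}\label{eq:mf}
 \Delta u+\rho\Bigl(\frac{He^u}{\int He^u}-1\Bigr)=0,\qquad\int u=0,
\end{equation}
then $\frac\rho2\,(\int He^u)^{-1}He^u\,ds_0^2$ is a spherical metric with angle $2\pi\theta_i$ at $x_i$. The solutions of \eqref{eq:mf} are the fixed points of the compact map
\[
 \mathcal K\colon C^0(\Sigma)\to C^0(\Sigma),\qquad
 \mathcal K(u)=\rho\,(-\Delta)^{-1}\Bigl(\frac{He^u}{\int He^u}-1\Bigr),
\]
where $(-\Delta)^{-1}$ takes values in functions of mean zero. We use the following result.

\begin{theorem}[Chen and Lin \cite{CL}]\label{thm:CL}
Suppose that $\Lambda$ is not of the form $m+\sum_{i\in I}\theta_i$, with $m\ge0$ an integer and $I$ a possibly empty set of indices. Then the solutions of \eqref{eq:mf} form a bounded set. The Leray--Schauder degree of $\id-\mathcal K$ on a large ball is the sum of the coefficients of the terms with exponent less than $\Lambda$ in
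\[
 (1-x)^{2-2\gamma}\prod_i\frac{1-x^{\theta_i}}{1-x}.
\]
\end{theorem}

In Section~\ref{sec:proof} the numbers $\theta_i$ are $\mu_1,\dots,\mu_n$ and $b$ copies of $2$. Then $\Lambda$ is the number defined in Section~\ref{sec:polygon}, and the series above is $\Phi$. Moreover $\Lambda>0$: this is clear for $\gamma\ge1$, and for $\gamma=0$ we have $2\Lambda\ge2+b$. So under (A1) the theorem applies, and the degree is $D\ne0$.

\begin{proposition}\label{prop:A}
Assume {\rm(A1)}. After decreasing $\delta$, there exist a compact metric space $\mathcal S$ and a continuous map $Z\colon\mathcal S\to B$ satisfying {\rm(S1)} and {\rm(S2)}.
\end{proposition}

\begin{proof}
Choose the metric $ds_0^2$ on $\overline M_Z$ continuously in $Z$, in the $C^\infty$ topology. We obtain maps $\mathcal K_Z$ on one Banach space $C^0(\Sigma)$, and $(Z,u)\mapsto\mathcal K_Z(u)$ is continuous and compact on bounded sets. Let $\mathcal U$ be a closed ball containing all fixed points of $\mathcal K_{Z^0}$ in its interior. By compactness, after decreasing $\delta$, no $\mathcal K_Z$ with $Z\in B$ has a fixed point on $\partial\mathcal U$. Set
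\[
 \mathcal S=\{(Z,u)\in B\times\mathcal U\,;\ u=\mathcal K_Z(u)\}.
\]
This set is compact, and (S1) follows from elliptic regularity.

Let $\Psi$ be as in (S2). By Tietze's theorem it extends to a continuous map on $B\times\mathcal U$ with values in the polydisk of radius $\delta/2$ about $Z^0$. For $0\le\tau\le1$ the maps
\[
 (Z,u)\longmapsto\bigl(Z-(1-\tau)Z^0-\tau\Psi(Z,u),\ u-\mathcal K_Z(u)\bigr)
\]
are compact perturbations of the identity, with no zeros on the boundary of $B\times\mathcal U$. For $\tau=0$ the zeros have $Z=Z^0$, so the map is homotopic, without zeros on the boundary, to $(Z-Z^0,\,u-\mathcal K_{Z^0}(u))$. By Theorem~\ref{thm:CL} its degree is $D\ne0$. Hence the map for $\tau=1$ has a zero. This zero is a point $s\in\mathcal S$ with $Z(s)=\Psi(s)$.
\end{proof}

\end{document}
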